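\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\spec}{\mathfrak{sp}_{\mathfrak i}}
\newcommand{\fri}{\mathfrak i}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\calY}{\mathcal Y}
\newcommand{\p}{\mathcal P}
\newcommand{\res}{{\upharpoonright}}

\title{Strong independence without generic ultrapowers}
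\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskew and Fischer proved that the existence of $(\mu,\kappa)$-maximal
independent families, for uncountable $\mu$, is destroyed by small forcing,
and yet can be made indestructible at a supercompact cardinal. We give a short
proof that works directly with the Boolean combinations of the family. It
strengthens both halves of the theorem:
\begin{enumerate}
\item Fragility holds for every $\delta^+$-c.c.\ poset that adds a subset of
$\delta$, where $\delta<\mu$.
\item Indestructibility holds for all $\kappa$-directed-closed posets, with no
bound on $2^\kappa$.
\end{enumerate}
We also give direct proofs of their consistency result
$\kappa^+<\fri_\mu(\kappa)<2^\kappa$ and of their lower bound on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is $\mu$-free if every Boolean combination of fewer than
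$\mu$ of its members is nonempty. Zorn's Lemma produces maximal $\omega$-free
families. For uncountable $\mu$, Kunen~\cite{Kunen} showed that the existence
of a maximal $\mu$-free family of size at least $\mu$ has the consistency
strength of a measurable cardinal. Eskew and Fischer~\cite{EF} introduced the
set $\spec(\mu,\kappa)$ of sizes of those maximal $\mu$-free families whose
Boolean combinations all have size $\kappa$, together with its least element
$\fri_\mu(\kappa)$. They showed that large cardinals do not decide whether
this set is empty. Our purpose is to give a simpler proof of their theorem, in
the following form.

\begin{mainthm}\hfill
\begin{enumerate}
\item Let $\mu$ be regular, and let $\bbP$ be an atomless poset that has size
less than $\mu$ or is $\nu$-c.c.\ for some $\nu<\mu$. Then in every extension
by $\bbP$, all the sets $\spec(\mu,\kappa)$ are empty.
\item Let $\kappa$ be supercompact. Then over some forcing extension, every
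$\kappa$-directed-closed poset forces $2^\kappa\in\spec(\kappa,\kappa)$.
\end{enumerate}
\end{mainthm}

Part (1) is \cite[Theorem 14]{EF}. Part (2) is \cite[Theorem 18]{EF} without
its requirement that the poset force $2^\kappa<\aleph_\eta$ for
$\eta=(\kappa^{++})^{L(\p(\kappa))}$. Our references to~\cite{EF} are to the
arXiv version of March 2021.

The original proof of (1) analyzes the generic ultrapower by an ideal attached
to the family, and has two cases according to the completeness of that ideal.
Both cases use Usuba's approximation theorem~\cite{Usuba}, and one also uses
Foreman's Duality Theorem~\cite{Foreman}. The original proof of (2) lifts an
embedding through a specially designed iteration and identifies a quotient
algebra by estimating the critical point of a factor map. The bound on
$2^\kappa$ comes from this estimate. The later constructions of
Ryan-Smith~\cite{RS} also compute quotient algebras by lifting embeddings.

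We prove the Main Theorem in Sections~\ref{sec.basic} and~\ref{sec.main}
without any of these tools. For (1), we show that a maximal family would allow
us to code a new subset of some $\delta<\mu$ by a single ordinal and a
ground-model sequence of sets. For (2), we generically choose one side of each
member of Hausdorff's independent family, and extend these choices to a
$\kappa$-complete ultrafilter. Beyond textbook facts, the only result quoted
is Laver's indestructibility theorem~\cite{Laver}, which is used in (2).

Sections~\ref{sec.spectrum} and~\ref{sec.restrictions} treat two further
results of Eskew and Fischer \cite[Theorems 22 and 29]{EF} in the same
elementary way.

\begin{thm*}\hfill
\begin{enumerate}
\item For $\kappa$ measurable and $\mu<\kappa$ regular, one can force
$\kappa^+<\fri_\mu(\kappa)<2^\kappa$ with $\fri_\mu(\kappa)$ singular.
\item A densely maximal $(\mu,\kappa)$-independent family whose density ideal
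has completeness $\lambda>\mu>\omega$ has size at least
$\min\{2^\lambda,\lambda^{+\omega}\}$.
\end{enumerate}
\end{thm*}

The abstract of~\cite{EF} also asserts that $\fri_\kappa(\kappa)<2^\kappa$ for
an uncountable $\kappa$ is consistent relative to a measurable cardinal. We do
not recover this assertion. In Section~\ref{sec.number} we show that the
inequality has strictly greater consistency strength.
Section~\ref{sec.questions} lists two questions.

\section{Cells and maximality}\label{sec.basic}

Throughout, $\kappa$ is an infinite cardinal, $\mu$ is an infinite regular
cardinal, and filters are proper. We write $\Add(\mu,\theta)$ for the poset of
partial functions from $\theta$ to $2$ of size less than $\mu$. Given a family
$\calF=\langle A_\alpha:\alpha<\theta\rangle$ of subsets of a set $S$ and
$p\in\Add(\mu,\theta)$, put
\[
X_p=\{x\in S:(\forall\alpha\in\dom p)\,
(x\in A_\alpha\leftrightarrow p(\alpha)=1)\}.
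\]
We call the sets $X_p$ the \emph{cells} of $\calF$. A set $C$ \emph{settles} a
set $B$ if $C\subseteq B$ or $C\cap B=\emptyset$.

\begin{defi}\hfill
\begin{enumerate}
\item $\calF$ is \emph{$(\mu,\kappa)$-independent} if all its cells have size
$\kappa$.
\item Such a family is \emph{maximal}, or a \emph{$(\mu,\kappa)$-mif}, if every
$B\subseteq S$ is settled by a cell. Equivalently, it has no proper $\mu$-free
extension.
\item It is \emph{densely maximal}, or a \emph{$(\mu,\kappa)$-dmif}, if for
every $B\subseteq S$, every cell has a subcell that settles $B$.
\item $\spec(\mu,\kappa)$ is the set of sizes of $(\mu,\kappa)$-mif's, and
$\fri_\mu(\kappa)$ is its least element, if there is one.
\end{enumerate}
\end{defi}

Since $S=X_\emptyset$ is a cell, we may take $S=\kappa$. A $(\mu,\kappa)$-mif
has size $\theta\geq\mu$, for otherwise no cell would settle a set consisting
of one point from each $X_p$ with $\dom p=\theta$. Its cells have two basic
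properties.
\begin{itemize}
\item[(C1)] If fewer than $\mu$ cells meet pairwise, then their intersection
is a cell. In particular, this applies to a decreasing sequence of cells of
length less than $\mu$.
\item[(C2)] Every cell has $\mu$ pairwise disjoint subcells.
\end{itemize}
For (C1), take the union of the conditions. For (C2), list $\mu$ coordinates
outside the domain of the condition, and prescribe the first of them at which
the value $1$ occurs.

The two lemmas below are due to Kunen~\cite{Kunen}. The first has a
topological ancestor in~\cite{Hewitt}, and the use of a base of size $\theta$
in the second comes from~\cite{EF}. We prove both in full.

\begin{lem}\label{dense}
If $\theta\in\spec(\mu,\kappa)$, then there is a $(\mu,\kappa)$-dmif of size
$\theta$.
\end{lem}

\begin{proof}
Take a $(\mu,\kappa)$-mif $\langle A_\alpha:\alpha<\theta\rangle$. Call a cell
$C$ \emph{bad} if some $B_C\subseteq C$ is settled by no subcell of $C$. Let
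$\calW$ be a maximal pairwise disjoint family of bad cells, and let $X_p$
settle $\bigcup_{C\in\calW}B_C$. If $X_p$ met some $C\in\calW$, then the cell
$X_p\cap C$ would settle $B_C$. So $X_p$ is disjoint from $\bigcup\calW$, and
hence has no bad subcell. Thus
$\langle A_\alpha\cap X_p:\alpha\in\theta\setminus\dom p\rangle$ is a
$(\mu,\kappa)$-dmif on $X_p$.
\end{proof}

\begin{lem}\label{trim}
Let $\theta\geq\mu$ be a cardinal, let $\langle A_\alpha:\alpha<\theta\rangle$
be a family of subsets of $\kappa$, and let $\calD$ be a $\mu$-complete filter
on $\kappa$ with a base of size at most $\theta$. Suppose that:
\begin{itemize}
\item[(a)] $|X_p\cap Z|=\kappa$ for all $p\in\Add(\mu,\theta)$ and
$Z\in\calD$.
\item[(b)] Every $B\subseteq\kappa$ is settled by one of these sets
$X_p\cap Z$.
\end{itemize}
Then $\theta\in\spec(\mu,\kappa)$.
\end{lem}

\begin{proof}
List the base as $\langle Z_\alpha:\alpha<\theta\rangle$, with each member
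repeated $\theta$ times, and put $A'_\alpha=A_\alpha\cap Z_\alpha$. The cell
$X'_p$ of the new family agrees with $X_p$ on
$Z_p=\bigcap_{\alpha\in\dom p}Z_\alpha\in\calD$, so it has size $\kappa$
by~(a). Given $B$, take $p$ and $Z$ as in (b), and choose $\alpha\notin\dom p$
with $Z_\alpha\subseteq Z\cap Z_p$. The cell $X'_p\cap A'_\alpha$ is contained
in $X_p\cap Z$, so it settles $B$.
\end{proof}

\section{Fragility and indestructibility}\label{sec.main}

\subsection{Fragility}
Part (1) of the Main Theorem will follow from a more general statement.

\begin{thm}\label{fragile}
Let $\delta<\mu$ be an infinite cardinal, and let $\bbP$ be a $\delta^+$-c.c.\
poset which forces that $\delta$ has a subset not in $V$. Then $\bbP$ forces
that every $\spec(\mu,\kappa)$ is empty.
\end{thm}

The idea of letting a new subset of $\delta$ steer a descending sequence of
conditions comes from the superdestructibility arguments of
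Hamkins~\cite{Hamkins} and Hamkins and Shelah~\cite{HS}. Claim~\ref{cut} lets
us carry it out using only the chain condition.

\begin{proof}
Note that $\bbP$ preserves the regularity of $\mu$. Suppose the theorem fails.
By Lemma~\ref{dense}, after restricting $\bbP$ below a condition, we have a
cardinal $\kappa$ and a name for a $(\mu,\kappa)$-dmif on $\kappa$. All cells
in this proof are cells of that family. Say that $B$ \emph{cuts} a cell $C$ if
both $C\cap B$ and $C\setminus B$ contain cells.

\begin{claim}\label{cut}
For every name $\dot C$ for a cell, there is $B\subseteq\kappa$ in $V$ such
that every condition forces that $B$ cuts $\dot C$.
\end{claim}

\begin{proof}
By (C2), choose names $\dot C_\xi$, $\xi<\mu$, for pairwise disjoint subcells
of $\dot C$. In $V$, let
\[
Z_\xi=\{x<\kappa:\text{some condition forces }x\in\dot C_\xi\}.
\]
It is forced that $\dot C_\xi\subseteq\dot C\cap Z_\xi$. Conditions that put
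the same $x$ into different $\dot C_\xi$ are incompatible, so each $x$ lies in
$Z_\xi$ for at most $\delta$ many $\xi$. Listing these $\xi$, we obtain
functions $g_i:\kappa\to\mu$, $i<\delta$, such that
\[
Z_\xi\subseteq\bigcup_{i<\delta}g_i^{-1}\{\xi\}\qquad\text{for all }\xi<\mu.
\]

Work in any generic extension. Shrinking $C$ in $\delta$ steps, with (C1) at
limits, find a subcell $D$ such that each $g_i$ is either constant on $D$ or
constant on no subcell of $D$. Suppose $\xi$ is not one of the at most
$\delta$ constant values. Then no $g_i^{-1}\{\xi\}$ contains a subcell of $D$.
So by dense maximality, for each $i$, every subcell of $D$ has a subcell
disjoint from $g_i^{-1}\{\xi\}$. Shrinking in $\delta$ more steps gives a
subcell of $D$ disjoint from $Z_\xi$. Hence $Z_\xi$ cuts $C$.

It is therefore forced that $\{\xi<\mu:Z_\xi\text{ does not cut }\dot C\}$ has
size at most $\delta$. By the $\delta^+$-c.c., there is a single $T\in V$ of
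size at most $\delta$ that is forced to cover this set. Take $B=Z_\xi$ for any
$\xi\in\mu\setminus T$.
\end{proof}

Let $\dot a$ name a subset of $\delta$ that is not in $V$. In $V$, we
recursively choose names $\dot E_i$, $i\leq\delta$, for a decreasing sequence
of cells, and sets $B_i\subseteq\kappa$, $i<\delta$. Start with the cell
$\kappa$, and take intersections at limits, using (C1). Given $\dot E_i$, use
Claim~\ref{cut} to choose $B_i$ that is forced to cut $\dot E_i$. By the
maximum principle, let $\dot E_{i+1}$ name a cell contained in
$\dot E_i\cap B_i$ if $i\in\dot a$, and in $\dot E_i\setminus B_i$ otherwise.

In a generic extension, pick $x\in E_\delta$. Then
$a=\{i<\delta:x\in B_i\}$. Both $x$ and $\langle B_i:i<\delta\rangle$ belong
to $V$, so $a\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
If $|\bbP|<\mu$, apply Theorem~\ref{fragile} with $\delta=|\bbP|$. As $\bbP$
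is atomless, the generic filter codes a new subset of $\delta$.

If $\bbP$ is $\nu$-c.c., apply it with $\delta=\nu$. We recall why $\bbP$ must
add a subset of $\nu$. In the Boolean completion of $\bbP$, define $b_s$ for
$s\in{}^{\leq\nu}2$ by starting from $1$, taking infima at limits, and
partitioning $b_s$ into $b_{s^\frown0}$ and $b_{s^\frown1}$, both nonzero if
$b_s$ is. If $s$ has length $\nu$, then $b_s=0$, since otherwise the
differences $b_{s\res i}-b_{s\res(i+1)}$ form an antichain of size $\nu$. But
if $V[G]$ had no new subset of $\nu$, then we could recursively choose
$s\in{}^\nu2$ with $b_{s\res i}\in G$ for all $i\leq\nu$. At a limit $i$ we
would have $s\res i\in V$, so the infimum $b_{s\res i}$ would be in $G$ by
genericity. This gives $0\in G$, which is impossible.
\end{proof}

\subsection{Indestructibility}
We use the following classical theorem.

\begin{thm}[Laver~\cite{Laver}]\label{laver}
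If $\kappa$ is supercompact, then there is a forcing extension in which
$\kappa$ is supercompact and remains so after any $\kappa$-directed-closed
forcing.
\end{thm}

The next lemma connects it with independent families. The device of pulling
back an ultrafilter from a forcing extension is familiar from Kunen's work on
saturated ideals~\cite{KunenSat}.

\begin{lem}\label{pullback}
Suppose $\kappa$ is inaccessible and $\Add(\kappa,2^\kappa)$ forces that every
$\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete
ultrafilter. Then $2^\kappa\in\spec(\kappa,\kappa)$.
\end{lem}

\begin{proof}
We start with Hausdorff's family~\cite{Hausdorff}. The set
$S=\{(\gamma,w):\gamma<\kappa,\ w\subseteq\p(\gamma)\}$ has size $\kappa$. For
$a\subseteq\kappa$, let $A_a=\{(\gamma,w)\in S:a\cap\gamma\in w\}$. Let $p$ be
a partial function from $\p(\kappa)$ to $2$ of size less than $\kappa$. For
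all large $\gamma<\kappa$, the sets $a\cap\gamma$, $a\in\dom p$, are distinct,
and then $(\gamma,\{a\cap\gamma:p(a)=1\})\in X_p$. So the family is
$(\kappa,\kappa)$-independent. Identify $S$ with $\kappa$ and the index set
with $2^\kappa$.

Let $H\subseteq\Add(\kappa,2^\kappa)$ be generic. Since the forcing is
$\kappa$-closed, $H$ is closed under unions of fewer than $\kappa$ members.
Thus the sets $X_p\setminus\gamma$, for $p\in H$ and $\gamma<\kappa$, generate
a $\kappa$-complete filter in $V[H]$. Let $\dot\calU$ name a $\kappa$-complete
ultrafilter extending it. In $V$, put
\[
\calD=\{Z\subseteq\kappa:1\Vdash Z\in\dot\calU\}.
\]
This is a $\kappa$-complete filter of size at most $2^\kappa$. It remains to
check (a) and (b) of Lemma~\ref{trim}.

If $Z\in\calD$, then $p$ forces $X_p\cap Z\in\dot\calU$, so $X_p\cap Z$ is
unbounded in $\kappa$. This gives (a). For (b), let $B\subseteq\kappa$.
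Replacing $B$ by its complement if necessary, take $p$ forcing
$B\in\dot\calU$, and let $Z=B\cup(\kappa\setminus X_p)$. If $p\in H$, then
$B\in\calU$. If $p\notin H$, then some $q\in H$ is incompatible with $p$, and
$X_q\in\calU$ is disjoint from $X_p$. In both cases $Z\in\calU$. Hence
$Z\in\calD$, and $X_p\cap Z\subseteq B$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Work in the model of Theorem~\ref{laver}, and let $\bbP$ be
$\kappa$-directed-closed. Then so is $\bbP*\dot{\Add}(\kappa,2^\kappa)$, and
therefore $\kappa$ is supercompact after either forcing. A supercompact
$\kappa$ is strongly compact, that is, every $\kappa$-complete filter extends
to a $\kappa$-complete ultrafilter. So Lemma~\ref{pullback} applies in the
extension by $\bbP$.
\end{proof}

This completes the proof of the Main Theorem.

\section{The spectrum}\label{sec.spectrum}

The model in this section is the one used in~\cite{EF}, which builds
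on~\cite{Kunen} and on an observation of Gitik and Shelah~\cite{GS}. In place
of the Duality Theorem, we exhibit the family and use a density argument.

\begin{thm}\label{value}
Let $\calU$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa>\mu$,
and let $\theta\geq2^\kappa$ be a cardinal whose ultrapower by $\calU$ has
size $\theta$. Then $\Add(\mu,\theta)$ forces $\fri_\mu(\kappa)=\theta$.
\end{thm}

\begin{proof}
The forcing is $\mu$-closed and $\kappa$-c.c. Let $g:\theta\to2$ be the
generic function. In $V$, choose $f_\alpha:\kappa\to\theta$, $\alpha<\theta$,
one from each $\calU$-class that contains no constant function. There are
exactly $\theta$ such classes, as there are $\theta$ injections with pairwise
disjoint ranges. In $V[g]$, put
\[
A_\alpha=\{x<\kappa:g(f_\alpha(x))=1\},
\]
and let $\calD$ be the filter generated by $\calU$. It is $\mu$-complete by
the closure of the forcing, and $|\calU|\leq\theta$. We check (a) and (b) of
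Lemma~\ref{trim} by density below a given condition $r$.

For (a), fix $p$ and $Z\in\calU$. For $\calU$-almost all $x\in Z$, the
ordinals $f_\alpha(x)$, $\alpha\in\dom p$, are distinct and lie outside
$\dom r$. For each such $x$, some extension of $r$ forces $x\in X_p$. So
$X_p\cap Z$ is unbounded in $\kappa$.

For (b), fix a name $\dot B$. For each $x<\kappa$, choose $r_x\supseteq r$
deciding whether $x\in\dot B$. Since $2^{<\mu}<\kappa$, there is $Z\in\calU$
on which the decision is constant and the conditions have injective
enumerations
\[
r_x=\{(h_i(x),\varepsilon_i):i<\gamma\},
\]
with $\gamma<\mu$ and the $\varepsilon_i$ independent of $x$. Shrink $Z$
within $\calU$ so that on $Z$, each $h_i$ is either constant or equal to some
$f_{\alpha_i}$. The $\alpha_i$ are distinct, so the pairs
$(\alpha_i,\varepsilon_i)$ form a condition $p$. Let
$r'=\bigcap_{x\in Z}r_x\supseteq r$. If $r'\subseteq g$ and $x\in X_p\cap Z$,
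then $r_x\subseteq g$. Thus $r'$ forces that $X_p\cap Z$ settles $\dot B$.
Hence $\theta\in\spec(\mu,\kappa)$ in $V[g]$.

Now take a $(\mu,\kappa)$-independent family on $\kappa$ of size less than
$\theta$. By the chain condition it lies in $V[g\res Y]$ for some
$Y\subseteq\theta$ in $V$ of size less than $\theta$, and by closure so do its
cells. The values of $g$ at $\kappa$ coordinates outside $Y$ give a set
$B\subseteq\kappa$ that is $\Add(\mu,\kappa)$-generic over $V[g\res Y]$. No
subset of $\kappa$ of size $\kappa$ in that model settles $B$, so the family
is not maximal.
\end{proof}

\begin{cor}\label{singular}
Let $\kappa>\mu$ be measurable, let $\lambda>\kappa$ be a strong limit
cardinal of cofinality $\omega$, and let $\beta<\kappa$. Then
$\Add(\mu,\lambda^{+\beta})$ forces $\fri_\mu(\kappa)=\lambda^{+\beta}$ and
$2^\kappa\geq(2^\lambda)^V$. For $\beta=0$, it forces that $\fri_\mu(\kappa)$
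is singular and $\kappa^+<\fri_\mu(\kappa)<2^\kappa$.
\end{cor}

\begin{proof}
Fix a measure on $\kappa$. As $\cf(\lambda^{+\beta})\neq\kappa$, every
function from $\kappa$ to $\lambda^{+\beta}$ is bounded on a set of measure
one. So the ultrapower of $\lambda^{+\beta}$ is the union of the ultrapowers
of smaller ordinals, and has size $\lambda^{+\beta}$ by induction on $\beta$.
Thus Theorem~\ref{value} applies. In the extension $2^\kappa\geq\lambda$, and
hence $2^\kappa\geq\lambda^\omega\geq(2^\lambda)^V$.
\end{proof}

The second assertion of \cite[Theorem 22]{EF} follows as well. Let $\lambda$
be supercompact, $\beta<\lambda$, and $\alpha$ any ordinal. Laver's
preparation, Cohen forcing and Prikry forcing make $\lambda$ a limit of
measurables of cofinality $\omega$ with $2^\lambda\geq\lambda^{+\alpha}$.
Applying Corollary~\ref{singular} to a measurable $\kappa$ between $\beta$ and
$\lambda$ gives $\fri_{\omega_1}(\kappa)=\lambda^{+\beta}$ and
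$2^\kappa\geq\lambda^{+\alpha}$.

\section{Restrictions}\label{sec.restrictions}

Fix a $(\mu,\kappa)$-dmif $\langle A_\alpha:\alpha<\theta\rangle$ on $\kappa$,
where $\mu>\omega$. Call $B\subseteq\kappa$ \emph{null} if it contains no
cell. By dense maximality, this means that every cell has a subcell disjoint
from $B$. The null sets form the \emph{density ideal} of~\cite{EF}. Let
$\lambda$ be its completeness, the least number of null sets whose union is
not null. Then $\lambda$ is regular. Moreover $\mu\leq\lambda\leq\cf(\kappa)$,
by (C1) and because sets of size less than $\kappa$ are null.

\begin{thm}\label{bound}
If $\mu<\lambda$, then $\theta\geq\min\{2^\lambda,\lambda^{+\omega}\}$.
\end{thm}

As in~\cite{GS} and~\cite{EF}, we bound first $2^{<\lambda}$ and then
$2^\lambda$. A diagonalization in the style of Sierpi\'nski and
Zygmund~\cite{SZ} replaces the partial squares and Baire category arguments
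of~\cite{EF}. It uses dense maximality, so we do not obtain their Theorem 31
on general ideals.

By the definition of $\lambda$, fix a cell $E$ and a function
$h:\kappa\to\lambda$ whose fibers meet $E$ in null sets. Then $h$ is unbounded
on every subcell of $E$. The next lemma goes back to~\cite{Kunen}.

\begin{lem}\label{arith}
We have $\lambda\leq2^\mu$, and $\alpha^\gamma<\lambda$ for all cardinals
$\alpha<\lambda$ and $\gamma<\mu$.
\end{lem}

\begin{proof}
The fibers of $x\mapsto\{\xi<\mu:x\in A_\xi\}$ are null and cover $\kappa$, so
$\lambda\leq2^\mu$. Suppose $e:\lambda\to{}^\gamma\alpha$ is injective. As
$\alpha<\lambda$, each of the $\gamma$ coordinates of $e\circ h$ is constant
on a subcell of any given cell. Shrinking $E$ in $\gamma$ steps gives a
subcell on which $h$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Assume $\theta<\lambda^{+\omega}$, and let
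$\chi=\max\{\theta,\lambda\}=\lambda^{+n}$. It suffices to prove
$2^\lambda\leq\chi$, since then $\chi>\lambda$ and so $\chi=\theta$. By
Lemma~\ref{arith}, $\alpha^{<\mu}<\lambda$ for all $\alpha<\lambda$. Thus
$\lambda^{<\mu}=\lambda$. By induction on $n$, we get $\chi^{<\mu}=\chi$, and
$[\chi]^{<\lambda}$ has a cofinal subset of size $\chi$. Fix a cofinal
$\calY\subseteq[\theta]^{<\lambda}$ of size at most $\chi$.

A \emph{type} is a pair $t=(C,Y)$, where $C$ is a subcell of $E$ and
$Y\in\calY$. There are at most $\chi$ types. The \emph{pieces} of $t$ are the
nonempty sets $C\cap X_q$ with $\dom q\subseteq Y$. There are fewer than
$\lambda$ pieces, so fix $D_t\in[C]^{<\lambda}$ meeting all of them. For
$\alpha<\lambda$, say that $f:\kappa\to{}^\alpha2$ \emph{has type} $t$ if for
every $i<\alpha$, every point of $C$ lies in a piece on which the $i$th
coordinate of $f$ is constant.

\begin{claim}\label{types}
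Every $f:\kappa\to{}^\alpha2$ has a type. If $f,f':\kappa\to{}^\alpha2$ have
type $t=(C,Y)$ and agree on $D_t$, then they agree on $C$.
\end{claim}

\begin{proof}
For $i<\alpha$, let $\calW_i$ be a maximal pairwise disjoint family of cells
on which the $i$th coordinate of $f$ is constant. By dense maximality,
$\kappa\setminus\bigcup\calW_i$ is null. Hence
$E\cap\bigcap_{i<\alpha}\bigcup\calW_i$ contains a cell $C$. As
$\Add(\mu,\theta)$ is $(2^{<\mu})^+$-c.c., we have
$|\calW_i|\leq2^{<\mu}<\lambda$. So some $Y\in\calY$ contains $\dom q$
whenever $X_q\in\bigcup_{i<\alpha}\calW_i$, and $f$ has type $(C,Y)$.

For the second statement, let $x\in C$ and $i<\alpha$. Intersecting two
pieces, we find a piece containing $x$ on which the $i$th coordinates of both
$f$ and $f'$ are constant. It meets $D_t$, so $f(x)(i)=f'(x)(i)$.
\end{proof}

We show that $2^\alpha\leq\chi$ for all $\alpha<\lambda$. Otherwise, define
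$f:\kappa\to{}^\alpha2$ by recursion on $x<\kappa$. Consider a type $t=(C,Y)$
with $x\in C$ and $D_t\subseteq x$. By Claim~\ref{types}, all functions of
type $t$ that extend $f\res D_t$ take the same value at $x$. As $t$ varies,
this gives at most $\chi$ values. Let $f(x)$ differ from all of them. The
resulting $f$ has some type $t=(C,Y)$. Since $|D_t|<\cf(\kappa)$ and
$|C|=\kappa$, some $x\in C$ lies above all of $D_t$. This contradicts the
choice of $f(x)$.

There are only finitely many cardinals between $\lambda$ and $\chi$, and
$\lambda\leq2^\mu$. So $2^{<\lambda}=2^\alpha\geq\lambda$ for some
$\alpha<\lambda$. Fix an injection $e$ from the bounded subsets of $\lambda$
into ${}^\alpha2$. For $a\subseteq\lambda$, let $f_a(x)=e(a\cap h(x))$, and
choose a type $t=(C,Y)$ of $f_a$. By Claim~\ref{types}, the pair
$(t,f_a\res D_t)$ determines $f_a\res C$. This in turn determines $a$, because
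$h$ is unbounded on $C$. There are at most $\chi\cdot2^{<\lambda}=\chi$ such
pairs, so $2^\lambda\leq\chi$.
\end{proof}

\section{The strong independence number}\label{sec.number}

This section explains why we have left out \cite[Theorem 28]{EF}. Nothing
above depends on it, and it is the only place where we use a generic
ultrapower. We quote two classical facts; see~\cite{KunenIt} and
\cite[Chapters 19 and 22]{Jech}.
\begin{itemize}
\item[(F1)] Suppose $\kappa>\omega$ carries a $\kappa$-complete,
$\kappa^+$-saturated proper ideal containing all singletons. Forcing with its
quotient yields an elementary $j:V\to M\subseteq V[G]$ with critical point
$\kappa$, where $M$ is transitive and closed under $\kappa$-sequences from
$V[G]$. Also, $V$ has an inner model $L[U]$ in which $U$ is a normal measure
on $\kappa$.
\item[(F2)] Let $\kappa_n$, $n<\omega$, be the first critical points in the
iteration of $L[U]$. Their supremum $\kappa_\omega$ is less than
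$\kappa^{++}$, and it is measurable in the model constructed from the filter
of subsets of $\kappa_\omega$ that contain all but finitely many $\kappa_n$.
\end{itemize}
The two arguments below are standard for saturated ideals and for measurable
cardinals, respectively; compare~\cite{JP} and~\cite{KunenIt}.

\begin{prop}\label{strength}
Suppose $\kappa$ is regular and uncountable and
$\fri_\kappa(\kappa)<2^\kappa$. Then GCH fails below $\kappa$, and there is a
transitive set model of ZFC with a measurable cardinal.
\end{prop}

\begin{proof}
Take a $(\kappa,\kappa)$-dmif of size $\theta=\fri_\kappa(\kappa)$. Its
density ideal has completeness $\kappa$, so $\kappa$ is inaccessible by
Lemma~\ref{arith}. If $\theta\leq\kappa$, there are only $\kappa$ cells, and a
recursion of length $\kappa$ produces a set that none of them settles. So
$\theta>\kappa$ and $2^\kappa\geq\kappa^{++}$.

The map $p\mapsto[X_p]$ densely embeds $\Add(\kappa,\theta)$ into the quotient
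by the density ideal. Hence the quotient is $\kappa^+$-c.c.\ and preserves
cardinals. Let $j:V\to M$ be as in (F1). Since $\p(\kappa)^V\subseteq M$, we
have $(2^\kappa)^M\geq(\kappa^{++})^V$. So GCH fails below $j(\kappa)$ in $M$,
and therefore below $\kappa$ in $V$.

By closure, $\langle\kappa_n:n<\omega\rangle\in M$. So by (F2),
$\kappa_\omega$ is measurable in an inner model of $M$. Also, $j(\kappa)$ is
inaccessible in $M$, and $j(\kappa)>(2^\kappa)^M>\kappa_\omega$. Truncating
that inner model at rank $j(\kappa)$ gives, in $M$, a transitive set model of
ZFC with a measurable cardinal. By elementarity, $V$ has one.
\end{proof}

\begin{remark}
By Proposition~\ref{strength} and the second incompleteness theorem, the
consistency of $\fri_\kappa(\kappa)<2^\kappa$ for some $\kappa>\omega$ cannot
be derived from that of one measurable cardinal, unless measurable cardinals
are inconsistent. The difficulty in~\cite{EF} lies in Lemma 27, which says
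that $\kappa$-Sacks forcing preserves a $(\kappa,\kappa)$-dmif with a normal
density ideal. The cells of such a family are stationary. A $\kappa$-Sacks
condition splits at club many levels along any cofinal branch, so by density
no ground-model stationary set settles the generic subset of $\kappa$. As no
new cells are added, the family ceases to be maximal.
\end{remark}

\section{Questions}\label{sec.questions}

\begin{enumerate}
\item Can the conclusion of part (2) of the Main Theorem be obtained from a
hypothesis weaker in consistency strength than a supercompact cardinal?
\item Is $\fri_\kappa(\kappa)<2^\kappa$ consistent for some uncountable
$\kappa$, relative to a supercompact cardinal?
\end{enumerate}

\end{document}
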